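\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\fS{{\mathfrak S}}
\def\fD{{\mathfrak D}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\rH{{\mathrm H}}
\def\rM{{\mathrm M}}
\def\rN{{\mathrm N}}
\def\Aut{\mathrm{Aut}}
\def\Div{\mathrm{Div}}
\def\Pic{\mathrm{Pic}}
\def\Spec{\mathrm{Spec}}
\def\ord{\mathrm{ord}}
\def\cores{\mathrm{cor}}
\def\GL{\mathsf{GL}}
\def\PGL{\mathsf{PGL}}

\begin{document}
\title[Linearizability of actions on tori]{Linearizability of large actions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linearization problem, and the problem of birational classification, for finite group actions on tori of any dimension, provided the group contains the $m$-torsion of the torus for some large $m$.
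\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Stable rationality of a torus over a nonclosed field can be read off from its character lattice, but there is no comparable test for rationality. The equivariant theory has the same gap.

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic zero. A {\em $G$-torus} is a variety $T\simeq \bG_m^n$ over $k$ with a regular $G$-action, possibly without fixed points. We write $\rN$ for its cocharacter lattice, $\Gamma$ for the image of $G$ in $\GL(\rN)$, and $G_T$ for the kernel, which acts by translations. We consider two properties of a faithful action:
\begin{itemize}
\item {\bf (L)}: $T$ is $G$-birational to $\bP(V)$, for a linear representation $V$;
\item {\bf (SL)}: the same holds for some $T\times\bP^r$, where $G$ acts trivially on $\bP^r$.
\end{itemize}
There is a cohomological criterion for {\bf (SL)} \cite{HT,KT-uni}, which Tschinkel and Zhang made explicit in dimension 3 \cite{TZ}. Much less is known about {\bf (L)} and about birationality of two actions. Surfaces are treated by classification \cite{DI,PSY}, and groups of translations in \cite{RY}. Large groups acting irreducibly on $\rN_\bQ$ are studied in dimension 3 in \cite{CDK}. In general, one has obstructions, such as those in \cite{KT-burn}.

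We give necessary and sufficient conditions, in all dimensions and for all lattices, when $G$ contains the group $T[m]$ of $m$-torsion translations and $m$ is large. A {\em $G$-mutation} is an equivariant birational map of $G$-tori which, in suitable toric coordinates on the source and the target, is
$$
(x_1,\ldots,x_r,y)\mapsto (x_1f_1(y),\ldots,x_rf_r(y),y),\quad f_i\in k(y)^\times,
$$
where $y=(y_1,\ldots,y_{n-r})$ and the ring $k[y^{\pm1}]$ is $G$-stable. This includes equivariant isomorphisms. A $G$-torus is {\em linear} if it is the complement of the coordinate hyperplanes in $\bP(V)$, for a monomial representation $V$.

\begin{theo}
\label{thm:main}
For every $n$ there is an integer $m_0=m_0(n)$ with the following property. Let $T=\bG_m^n$ and let $G\subset\Aut(T)$ be a finite group containing $T[m]$, for some $m\ge m_0$. Then
\begin{itemize}
\item every $G$-equivariant birational map from $T$ to a $G$-torus is a composition of $G$-mutations;
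\item $T$ is {\bf (L)} if and only if a sequence of $G$-mutations transforms it into a linear torus;
\item linearizability of $T$, and birationality of $T$ to a given $G$-torus, are decided by a finite computation in group cohomology.
\end{itemize}
\end{theo}

The computation is described in Section~\ref{sect:mut}. It can often be shortened:

\begin{theo}
\label{thm:explicit}
Let $T$, $G$, and $m$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $|\Gamma|$ divides $m$, or $\rN_\bQ$ is irreducible, then the $G$-lattice $\rN$ is a birational invariant, and $T$ is {\bf (L)} if and only if it is linear.
\item If $|G_T|$ is prime to $|\Gamma|$, so that $G\simeq G_T\rtimes\Gamma$, then $T$ is {\bf (L)} if and only if a sequence of $\Gamma$-mutations transforms it into a linear $\Gamma$-torus.
\item If, in case {\rm (2)}, $n=3$ and $\Gamma$ fixes a point of $T$, then $T$ is {\bf (L)} if and only if one of the following holds:
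\begin{itemize}
\item $\rN^\Gamma\neq0$, and $\rN/\rN^\Gamma$ is zero, a direct sum of lattices of rank 1, or $\bZ^3/\bZ$ with $\Gamma\subseteq\fS_3$ transitive;
\item $\rN\simeq\bZ^4/\bZ$, with $\Gamma\subseteq\fS_4$ transitive;
\item $\rN\simeq \rN_1\oplus(\bZ^4/\bZ)/\rN_1$, where $\rN_1\subset\bZ^4/\bZ$ is spanned by $e_1+e_2$, and $\Gamma\subset\fS_4$ is transitive and preserves $\rN_1$.
\end{itemize}
\end{enumerate}
\end{theo}

The constant $m_0$ comes from Birkar's boundedness theorem \cite{Birkar}, and we have no explicit value for it. Actions with few translations are not covered.

Mutations are familiar from mirror symmetry \cite{ACGK}; without a group action, they generate the volume preserving birational maps of the plane \cite{Blanc}. The use of boundedness to enlarge a finite abelian group to a torus is due to Xu \cite{Xu} and Moraga \cite{Moraga}, and we compare fibrations by the method of Hacon and McKernan \cite{HM}. These tools produce a chain of fibrations with toric generic fibers. This does not yet give a classification, since a tower of such fibrations need not come from a $G$-torus. The additional idea is to forbid a set of divisors throughout the argument. On the base of a fibration, we forbid those over which the torus bundle does not extend. This keeps the whole factorization within the finite set of $G$-tori.

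Section~\ref{sect:gene} introduces relative tori, and Section~\ref{sect:mut} describes mutations in terms of cohomology. In Sections~\ref{sect:fibers} and \ref{sect:chains} we construct the chain of fibrations. Section~\ref{sect:fact} contains the main induction. The theorems are deduced in Section~\ref{sect:final}.

\section{Generalities}
\label{sect:gene}

Let $K/k$ be a finitely generated field with a $G$-action, not necessarily faithful. A {\em divisor} of $K$ is the valuation of a prime divisor on a normal model of $K$. A set $R$ of divisors is {\em locally finite} if every model carries only finitely many of them.

\subsection*{Charts}
A {\em chart} of $K$, of {\em rank} $r\ge0$, is a $G$-stable Laurent polynomial ring
$$
U=L[x_1^{\pm1},\ldots,x_r^{\pm1}]\subseteq K
$$
over a field $L\supseteq k$, with fraction field $K$. The {\em base} $L=L_U$ is the largest subfield of $U$, and so is $G$-stable. Let $\Div(U)$ be the set of divisors given by the height one primes of $U$. They all lie on one model of $K$, and $U$ is the intersection of their valuation rings. We say that $U$ {\em avoids} $R$ if $\Div(U)\cap R=\emptyset$.

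A saturated $G$-sublattice of $U^\times/L^\times$ defines a Laurent subring $\bar U\subseteq U$, which is a chart of its fraction field $L'$. Then $V=U\otimes_{\bar U}L'$ is a chart of $K$ with base $L'$, and $\bar U=U\cap L'$. We write
$$
V\preceq U.
$$
Thus $V$ is the generic fiber of a quotient map of tori. This relation is transitive. Two charts $U,U'$ differ by a {\em mutation} if there is a chart $V$ with
$$
V\preceq U,\quad V\preceq U',\quad U\cap L_V=U'\cap L_V.
$$
Mutations preserve the base. For charts with base $k$, they are the $G$-mutations of Section~\ref{sect:intro}.

\subsection*{Extension of charts}
Let $V$ be a chart with base $L'$ and coordinates $x=(x_1,\ldots,x_r)$. A divisor $w$ of $L'$ extends to the divisor
$$
w_x\Big(\sum a_ux^u\Big)=\min_u w(a_u)
$$
of $K$. The divisors obtained by varying the coordinates are the {\em Gauss extensions} of $w$. Each is determined by its values on $x_1,\ldots,x_r$. If $V\preceq U$, then $\Div(U)$ consists of $\Div(V)$ and one Gauss extension of each $w\in\Div(U\cap L')$. Conversely:

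\begin{lemm}
\label{lemm:ext}
Let $\bar U$ be a chart of $L'$. Let $s$ be a $G$-equivariant choice of a Gauss extension $s(w)$ for each $w\in\Div(\bar U)$, with $s(w)=w_x$ for all but finitely many $w$. Then there is a unique chart $U=U(\bar U,s)$ such that
$$
V\preceq U,\quad U\cap L'=\bar U,\quad \Div(U)=\Div(V)\cup s(\Div(\bar U)).
$$
If $\bar V\preceq\bar U$, then $U(\bar V,s)\preceq U(\bar U,s)$.
\end{lemm}

\begin{proof}
Since $\bar U$ is factorial, we can multiply each $x_i$ by an element of $L'^\times$ so that $s(w)(x_i)=0$ for all $w\in\Div(\bar U)$. The ring $U=\bar U[x^{\pm1}]$ has the required set of divisors. This set determines $U$ and is $G$-stable, so $U$ is $G$-stable. With the same coordinates, $U(\bar V,s)=\bar V[x^{\pm1}]$.
\end{proof}

\subsection*{Large actions}
Fix $n$, $m$, and a normal subgroup $A\subseteq G$. A $G$-field $K$ of transcendence degree $d\le n$ is {\em large} if the image of $A$ in $\Aut(K)$ is isomorphic to $(\bZ/m)^d$ and fixes a point on a smooth projective $G$-model. For example, $k(T)$ is large, with $A=T[m]$, in the setting of Theorem~\ref{thm:main}.

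Recall Minkowski's results: finite subgroups of $\GL_r(\bZ)$ inject into $\GL_r(\bZ/l)$ for $l\ge3$, and hence their orders divide some $c=c(n)$, for $r\le n$. We always assume that $m\ge 3c$.

Suppose that a finite abelian group $B\supseteq(\bZ/m)^r$ acts faithfully on $\bG_m^r$, over a field containing $k$, and let $S$ be the torus of translations. Then $cB\subset S$, so $B$ contains $S[l]$ for some $l\geq 3$. As $B$ centralizes $S[l]$, it acts trivially on the lattice. Therefore
\begin{equation}
\label{eqn:trans}
S[l]\subseteq B\subset S,\quad l\ge3.
\end{equation}

\begin{lemm}
\label{lemm:large}
Let $K$ be large and $k\subseteq L\subseteq K$ a $G$-stable subfield, with $K/L$ of transcendence degree $r$. Let $A_L\subset\Aut(K)$ be the subgroup of the image of $A$ acting trivially on $L$. Then $A_L$ contains $(\bZ/m)^r$. If $L$ is the base of a chart, then $A_L$ is the group of its $m$-torsion translations, and $L$ is large.
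\end{lemm}

\begin{proof}
A fixed point of an abelian group on a smooth variety yields a fixed point on any proper target of an equivariant rational map \cite[Proposition A.2]{KS}. So $A$ fixes a point on a smooth projective model of $L$. Its image in $\Aut(L)$ acts faithfully on the tangent space, and is thus generated by $d-r$ elements. This gives the first claim. If $L$ is the base of a chart, then $A_L=S[m]$, by \eqref{eqn:trans}. This is a direct summand of $(\bZ/m)^d$, with quotient $(\bZ/m)^{d-r}$.
\end{proof}

\section{Mutations}
\label{sect:mut}

A $G$-torus is determined by its $G$-module of units. Fix a $G$-torus $\bar T$, with function field $L$ and units $\bar\Lambda=k[\bar T]^\times$, and let $J\subseteq G$ be the kernel of the action on $\bar T$. Quotient maps $T\to\bar T$ whose fibers have cocharacter lattice $\rN_0$ correspond to extensions
$$
0\to\bar\Lambda\to k[T]^\times\to\rN_0^\vee\to0,
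$$
i.e., to classes in the finite group $\rH^1(G,\rN_0\otimes\bar\Lambda)$. Let $\cN$ be the subgroup generated by the transfers
\begin{equation}
\label{eqn:transfer}
\cores_H^G(v\otimes\gamma),\qquad J\subseteq H\subseteq G,\quad v\in\rN_0^H,\quad \gamma\in\rH^1(H/J,\bar\Lambda).
\end{equation}

\begin{prop}
\label{prop:mut}
Two classes in $\rH^1(G,\rN_0\otimes\bar\Lambda)$ are related by a mutation over $\bar T$, inducing the identity on $\rN_0$, if and only if their difference lies in $\cN$.
\end{prop}

\begin{proof}
Such a mutation is an equivariant isomorphism of the generic fibers, as torsors. It exists if and only if the two classes have the same image in $\rH^1(G,\rN_0\otimes L^\times)$. The classes \eqref{eqn:transfer} vanish there, by Hilbert's Theorem 90. Conversely, by the exact sequence
$$
0\to\bar\Lambda\to L^\times\to\bZ[\Div(\bar T)]\to0,
$$
a class that vanishes there is the coboundary of an element of $(\rN_0\otimes\bZ[\Div(\bar T)])^G$. This group is generated by the transfers of elements $v\otimes D$, where $D$ is a prime divisor with stabilizer $H$ and $v\in\rN_0^H$. Their coboundaries have the form \eqref{eqn:transfer}.
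\end{proof}

\subsection*{The mutation graph}
An $n$-dimensional $G$-torus is given by a $G$-lattice $\rN$ and a class in $\rH^1(G,\rN\otimes k^\times)=\rH^2(G,\rN)$. By the Jordan--Zassenhaus theorem, there are finitely many, up to isomorphism. Join two of them by an edge if they are related by a mutation.

This finite graph can be computed. Lattices can be enumerated and tested for isomorphism, and generators of their automorphism groups can be found, by the standard algorithms of crystallography \cite{OPS}. This gives the vertices. For the edges, run through the finitely many pairs $(\bar T,\rN_0)$ and apply Proposition~\ref{prop:mut}; in all cohomology groups, $k^\times$ may be replaced by $\bQ/\bZ$. The linear vertices come from the finitely many monomial representations of dimension $n+1$.

\section{Toric fibers}
\label{sect:fibers}

In this section, the ground field is any algebraically closed field of characteristic zero.

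\begin{lemm}
\label{lemm:cent}
Let $F$ be a projective toric variety with torus $S$. For $l\ge3$, the centralizer of $S[l]$ in $\Aut(F)$ is $S$.
\end{lemm}

\begin{proof}
The weight $u$ of a global vector field satisfies $\langle u,\rho\rangle\ge-1$ for all primitive ray generators $\rho$. If $u$ is divisible by $l$, then $\langle u,\rho\rangle\ge0$ for all $\rho$, and so $u=0$. Hence $S$ is the identity component of the centralizer. The centralizer therefore normalizes $S$, and acts on the lattice by symmetries of the fan which are trivial modulo $l$. These are trivial.
\end{proof}

We use the following form of boundedness \cite[Corollary 1.2]{Birkar}: for fixed $r$ and $\epsilon>0$, the projective $r$-folds $F$ admitting a big boundary $\Theta$, with $(F,\Theta)$ $\epsilon$-lc and $K_F+\Theta\sim_\bQ0$, form a bounded family. The next argument follows the idea of \cite{Xu,Moraga}.

\begin{prop}
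\label{prop:fano}
Let $(F,\Theta)$ be such a pair, with $\epsilon=\frac12$, and $D$ a reduced divisor with $\frac12D\le\Theta$. Let $B\supseteq(\bZ/m)^r$ be a finite abelian subgroup of $\Aut(F)$ preserving $D$. If $m$ is sufficiently large in terms of $r$, then the centralizer of $B$ is an $r$-dimensional torus containing $B$. It has a dense orbit, disjoint from $D$.
\end{prop}

\begin{proof}
All bounds below depend only on $r$. There is a very ample class $h$ on $F$ with $h^r$, $N=h^0(F,h)$, and $-K_F\cdot h^{r-1}$ bounded. So the degree of $D$ is bounded. Since $F$ is of Fano type, $\Pic(F)$ is a lattice, and its rank is bounded.

By Minkowski, a bounded multiple $c_1B$ acts trivially on $\Pic(F)$, and hence lies in $\PGL_N$. Commutators of lifts to $\GL_N$ are $N$-th roots of unity, so $Nc_1B$ is diagonal in a suitable basis. The embedded pairs $(F,D)$ are parametrized by a scheme of finite type. Thus the stabilizer of $(F,D)$ in the diagonal torus has a bounded number of components. Its identity component $S$ contains a bounded multiple of $B$.

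For $m$ large, $S\cap B$ contains $(\bZ/l)^r$, with $l\ge3$. As $S$ acts faithfully on $F$, it has dimension $r$ and a dense orbit, and $S[l]\subseteq B$. The $S$-stable divisor $D$ misses this orbit. It remains to apply Lemma~\ref{lemm:cent}.
\end{proof}

We fix $m_0(n)\geq 3c(n)$, nondecreasing in $n$, so that Proposition~\ref{prop:fano} applies for all $r\le n$ and $m\ge m_0(n)$. From now on, $m\ge m_0(n)$.

\section{Chains of charts}
\label{sect:chains}

Let $K$ be large. A chart $V$ is {\em realized} on a normal projective $L_V$-variety $F$ if $\Spec(V)$ is open in $F$ and the action by translations extends to $F$. If the action of $A_{L_V}$ is regular on $F$, then the torus is its centralizer, by \eqref{eqn:trans} and Lemma~\ref{lemm:cent}. In that case, $V$ is the only chart realized on $F$.

\begin{lemm}
\label{lemm:desc}
Let $V$ be realized on $F$, and let $f\colon F\to F'$ be a morphism of normal projective $L_V$-varieties, with $f_*\mathcal O_F=\mathcal O_{F'}$. Assume that the function field $L'$ of $F'$ is $G$-stable. Then a chart $V'\preceq V$ with base $L'$ is realized on the generic fiber of $f$. If $f$ is birational, then $V$ is realized on $F'$.
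\end{lemm}

\begin{proof}
By Blanchard's lemma \cite[Theorem 7.2.1]{Brion}, the action of the torus $S$ descends to $F'$. It has a dense orbit there, so $L'=K^{S'}$, where $S'$ is the kernel of this action. Since $L'$ is algebraically closed in $K$, the group $S'$ is a subtorus. Both claims follow.
\end{proof}

\begin{prop}
\label{prop:chain}
Let $R$ be a $G$-stable, locally finite set of divisors of $K$. Any two charts $U_0,U_1$ of positive rank avoiding $R$ are connected by a sequence of charts of positive rank avoiding $R$, in which consecutive terms are comparable under $\preceq$.
\end{prop}

\begin{proof}
{\em Step 1. A common model.}
For $i=0,1$, choose
\begin{itemize}
\item a finite $G$-stable set $\Sigma_i\subset U_i^\times$ containing $1$ and generating $K/k$;
\item a smooth projective toric compactification $X_i$ of $\Spec(U_i)$ over $L_{U_i}$, on which the linear system spanned by $\Sigma_i$ is free;
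\item a smooth projective $G$-model $W_i$ of $L_{U_i}$, with an invariant very ample class $h_i$.
\end{itemize}
By equivariant resolution, there is a smooth projective $G$-model $Y$ of $K$, with morphisms $\pi_i\colon Y\to W_i$, such that the generic fiber of $\pi_i$ maps to $X_i$, the systems spanned by the $\Sigma_i$ are free, and the divisors of $R$ on $Y$ have simple normal crossings. Let $\Delta$ be one half of the sum of these divisors. Let $M_i'$ be the class of the system spanned by $\Sigma_i$; it is big and $G$-invariant.

\medskip
\noindent
{\em Step 2. Adjoint rings on the generic fiber.}
We omit the index $i$ in Steps 2 and 3. Let $Y_\eta$ be the generic fiber of $\pi$, and $\omega$ the translation invariant volume form of $U$. For a prime divisor $E\subset Y_\eta$, let $\delta_E$ be its coefficient in $\Delta$, and put
$$
\alpha_E=\ord_E(\omega)+1,\qquad \mu_E=\min_{f\in\Sigma}\ord_E(f).
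$$
The integer $\alpha_E$ is the log discrepancy of $E$ for $X$ with its toric boundary $\partial X$. It is nonnegative, and vanishes exactly for toric valuations.

For rational $a\geq 0$ and divisible $l$, the sections of $l(K_Y+\Delta+aM')$ on $Y_\eta$ are the $f\in K$ with
\begin{equation}
\label{eqn:sections}
\ord_E(f)\ge l(1-\alpha_E-\delta_E+a\mu_E)\quad\text{for all }E.
\end{equation}
Since $U$ avoids $R$, the conditions for $E\in\Div(U)$ say that $f\in U$. The conditions along $\partial X$ then imply that $f$ is a section of $laM'$ on $X$. Hence $\ord_E(f)\ge la\mu_E$ for every $E$, which gives \eqref{eqn:sections} whenever $\alpha_E\ge1$. So the space of sections is cut out in $U$ by toric valuations, and is spanned by monomials.

The pushforward of $K_Y+\Delta+aM'$ to $X$ is at most $-\frac12\partial X+aM'$. Thus there is an $a_*>0$ such that this class is not pseudoeffective on $Y_\eta$ for $0\le a<a_*$.

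\medskip
\noindent
{\em Step 3. Polarizations.}
Choose $N$ with $a_*N>2n$ and put $M=M'+N\pi^*h$. Let $a$ be rational, with $K_Y+\Delta+aM$ big; then $a\ge a_*$. Let $Y(a)$ be the ample model of $K_Y+\Delta+aM'$ over $W$, which exists by \cite{BCHM}. By the bound on lengths of extremal rays, the class
\begin{equation}
\label{eqn:nef}
K_{Y(a)}+\Delta+aM'+2n\,\pi^*h
\end{equation}
is nef. It follows that $Y(a)$ is the ample model of $K_Y+\Delta+aM$ over $k$. By Step 2, $U$ is realized on the generic fiber of $Y(a)\to W$.

\medskip
\noindent
{\em Step 4. Geography.}
Consider the boundaries
$$
\Theta=\Delta+aH_0+bH_1,\qquad a,b\ge0,\quad \epsilon\le a+b\le C.
$$
The rational numbers $\epsilon,C>0$ are chosen so that $K_Y+\Theta$ is not pseudoeffective for $a+b=\epsilon$, and is big for $a+b=C$. The $H_i\sim_\bQ M_i$ are general, with coefficients so small that every $\Theta$ has simple normal crossings and coefficients at most $\frac12$. Then $(Y,\Theta)$ is $\frac12$-lc. As the $H_i$ are big, a fixed ample summand can be split off from $\Theta$, up to $\bQ$-linear equivalence.

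By \cite{BCHM} and \cite[Theorem 3.3(1),(2), and its proof]{HM}, the $\Theta$ with $K_Y+\Theta$ pseudoeffective form a convex polygon $\cE$, which has a finite rational polyhedral subdivision with these properties:
\begin{itemize}
\item On the interior of each cell $\sigma$, the ample model $Y\dashrightarrow Y_\sigma$ of $K_Y+\Theta$ is constant. If $K_Y+\Theta$ is big there, we call $\sigma$ {\em big}; this map is then a birational contraction.
\item A face $\tau$ of $\sigma$ gives a contraction $Y_\sigma\to Y_\tau$, compatible with the maps from $Y$.
\item For $\sigma$ big and rational $\Theta$ in the interior of $\tau$, the pair $(Y_\sigma,\Theta)$ is $\frac12$-lc, and $K_{Y_\sigma}+\Theta$ is $\bQ$-linearly equivalent to a pullback from $Y_\tau$.
\end{itemize}
The classes $K_Y+\Theta$ are $G$-invariant. By uniqueness of ample models, $G$ acts regularly on every $Y_\sigma$, and all these maps are equivariant.

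Since $aM_0+bM_1$ is big, each ray from the origin contains exactly one point of $\cE$ at which $K_Y+\Theta$ is not big, namely the first one. These points form a polygonal arc in $\partial\cE$, joining the two coordinate axes.

\medskip
\noindent
{\em Step 5. Charts along the arc.}
Let $\tau$ be a cell of the arc, and $\sigma$ a big cell containing it. Let $L=k(Y_\tau)$ and let $F$ be the generic fiber of $Y_\sigma\to Y_\tau$; it has positive dimension. By Lemma~\ref{lemm:large}, Proposition~\ref{prop:fano} applies to $F_{\bar L}$, with $B=A_L$ and $D$ induced by $2\Delta$.

The resulting torus is the centralizer of $A_L$. It is therefore defined over $L$ and preserved by $G$. It is split, because its $m$-torsion is contained in $A_L$, and so is fixed by the Galois group. By Hilbert's Theorem 90, its open orbit is the spectrum of a chart with base $L$. Every divisor of this chart lies on $Y_\sigma$, hence on $Y$, and is not a component of $D$. So the chart avoids $R$.

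If $\sigma'\supset\tau$ is a big face of $\sigma$, it gives the same chart, by Lemma~\ref{lemm:desc} and uniqueness. Any two big cells containing $\tau$ are linked by such incidences. Thus the chart depends only on $\tau$; call it $V_\tau$. If $\tau'$ is a vertex of an edge $\tau$ of the arc, then Lemma~\ref{lemm:desc}, applied to $Y_\sigma\to Y_\tau$ over the generic point of $Y_{\tau'}$, gives
$$
V_\tau\preceq V_{\tau'}.
$$

Finally, let $\tau$ be the endpoint $(a_0,0)$ of the arc and $\sigma$ the adjacent edge on the axis $b=0$. Then $Y_\sigma=Y(a)$ for rational $a$ slightly larger than $a_0$. By continuity, \eqref{eqn:nef} is nef on $Y_\sigma$ also for $a=a_0$. Since $a_0N>2n$, every curve contracted by $Y_\sigma\to Y_\tau$ is contracted in $W_0$. So $Y_\sigma\to W_0$ factors through $Y_\tau$, and Step 3 and Lemma~\ref{lemm:desc} give $V_\tau\preceq U_0$. The same argument applies to $U_1$ at the other endpoint.
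\end{proof}

\section{Factorization}
\label{sect:fact}

We need the next theorem only for $R=\emptyset$, but the induction requires the general case.

\begin{theo}
\label{thm:fact}
Let $K$ be large and $R$ a $G$-stable, locally finite set of divisors. Let $U$ have maximal rank among the charts avoiding $R$. For every chart $V$ avoiding $R$, there is a sequence of mutations, through charts avoiding $R$, from $U$ to a chart $U'$ with $V\preceq U'$.
\end{theo}

In particular, all charts of maximal rank have the same base, which is contained in the base of every other chart avoiding $R$.

\begin{proof}
We use induction on the transcendence degree of $K$. Call $V$ {\em accessible} if the conclusion holds for it. The chart of rank zero is accessible, and so is $U$. If $V$ is accessible, then so is every chart $V^-\preceq V$. By Proposition~\ref{prop:chain}, it suffices to prove:
\begin{quote}
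If $V$ is accessible and has positive rank, and $V^+\succeq V$ avoids $R$, then $V^+$ is accessible.
\end{quote}
After mutating $U$, we may assume that $V\preceq U$. The field $L'=L_V$ is large, by Lemma~\ref{lemm:large}, and has smaller transcendence degree. It has the two charts
$$
\bar U=U\cap L',\qquad \bar V^+=V^+\cap L'.
$$

Let $R'$ be the set of divisors $w$ of $L'$ such that no Gauss extension of $w$ is both fixed by the stabilizer of $w$ and outside $R$. This set is $G$-stable. It is avoided by $\bar U$ and $\bar V^+$, since $U$ and $V^+$ provide such extensions.

Fix coordinates $x_1,\ldots,x_r$ of $V$. Call $w$ {\em ordinary} if
$$
w_x\notin R\quad\text{and}\quad g(w_x)=(gw)_x\ \text{ for all }g\in G.
$$
Ordinary divisors form a $G$-stable set, disjoint from $R'$. On any model $W$ of $L'$, all but finitely many divisors are ordinary. Indeed, the $w_x$ lie on the model $W\times\bG_m^r$ of $K$, so only finitely many are in $R$. Moreover, each $g^{-1}(x_i)$ is a monomial in $x$ times some $a_{g,i}\in L'^\times$, and the second condition says that $w(a_{g,i})=0$ for all $g$ and $i$. In particular, $R'$ is locally finite.

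We now choose, equivariantly, a Gauss extension $s(w)\notin R$ for every $w\notin R'$. For $w\in\Div(\bar V^+)$, take the one in $\Div(V^+)$. For the other ordinary $w$, take $w_x$. On each remaining orbit, use the definition of $R'$. On any model, $s(w)=w_x$ with finitely many exceptions. So Lemma~\ref{lemm:ext} assigns to every chart $\bar U'$ of $L'$ avoiding $R'$ a chart $U(\bar U',s)$ of $K$ with the same base, and this chart avoids $R$. By construction, $U(\bar V^+,s)=V^+$.

Since $U$ has maximal rank, it follows that $\bar U$ has maximal rank among the charts of $L'$ avoiding $R'$. By induction, there is a sequence of mutations
$$
\bar U=\bar U_0,\ \bar U_1,\ \ldots,\ \bar U_t\succeq\bar V^+,
$$
through charts avoiding $R'$. Consider the sequence
$$
U,\ U(\bar U_0,s),\ U(\bar U_1,s),\ \ldots,\ U(\bar U_t,s)\succeq V^+.
$$
The first two terms differ by a mutation, with common generic fiber $V$. If $\bar U_j$ and $\bar U_{j+1}$ differ by a mutation with common generic fiber $\bar V_j$, then their lifts differ by a mutation with common generic fiber $U(\bar V_j,s)$, by Lemma~\ref{lemm:ext}. Hence $V^+$ is accessible.
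\end{proof}

\section{Linearizability}
\label{sect:final}

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\varphi\colon T\dashrightarrow T'$ be an equivariant birational map of $G$-tori. Apply Theorem~\ref{thm:fact} with
$$
K=k(T),\quad R=\emptyset,\quad U=k[T],\quad V=\varphi^*k[T'].
$$
Both $V$ and $U'$ have base $k$, so $V\preceq U'$ means that $V=U'$. This factors $\varphi$ into mutations.

Suppose that $T$ is $G$-birational to $\bP(V)$, for a representation $V$. Since $T[m]\simeq(\bZ/m)^n$ acts faithfully on $\bP(V)=\bP^n$, its $n+1$ characters in $V$ are distinct. As $T[m]$ is normal, $G$ permutes the eigenlines. So $\bP(V)$ contains a linear $G$-torus, and the second assertion follows from the first. Both questions in the third assertion now concern connected components of the graph in Section~\ref{sect:mut}. \qed

\subsection*{Proof of Theorem~\ref{thm:explicit}}
We use the notation of Section~\ref{sect:mut}.

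\medskip
\noindent
{\em Part} (1). If $\rN_\bQ$ is irreducible, then every mutation is an isomorphism. Assume that $|\Gamma|$ divides $m$. By Lemma~\ref{lemm:large}, $A=T[m]$ acts as the group of $m$-torsion translations on all tori in a chain of mutations, and on their quotients. Every $A$-invariant divisor on $\bar T$ is the divisor of an $A$-invariant function, since a semi-invariant equation can be divided by a monomial of the same weight. By the proof of Proposition~\ref{prop:mut}, the classes in $\cN$ come from $\rH^1(G,\rN_0\otimes\bar\Lambda^A)$.

Put $\bar\rM=\bar\Lambda/k^\times$, so that $\bar\Lambda^A/k^\times=m\bar\rM$. The image of $\cN$ in
$$
\rH^1(G,\rN_0\otimes\bar\rM)=\rH^1(\Gamma,\rN_0\otimes\bar\rM)
$$
consists of multiples of $m$, and so vanishes. Thus mutations do not change the lattice. If $T$ is {\bf (L)}, it has the lattice of a linear torus, and is the open torus in $\bP^n$ for a projective action of $G$. This action lifts to a linear one, by birational invariance of the Amitsur group, see \cite{HT}.

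\medskip
\noindent
{\em Part} (2). A $G$-mutation is a $\Gamma$-mutation, so the condition is necessary. Conversely, consider a $\Gamma$-mutation of $T$ over $\bar T$, changing the extension class by a sum $\xi$ of transfers \eqref{eqn:transfer} for $\Gamma$. The action of $G_T$ descends to $\bar T$. The index of $\bar\Lambda^{G_T}$ in $\bar\Lambda$ is prime to $|\Gamma|$, so each $\gamma$ in \eqref{eqn:transfer} comes from $\rH^1(H/J,\bar\Lambda^{G_T})$. Also, $\Gamma/J$ acts faithfully on $\bar T/G_T$.

Hence $\xi$ comes from a class in $\rH^1(\Gamma,\rN_0\otimes\bar\Lambda^{G_T})$ which vanishes over the function field of $\bar T/G_T$. Its inflation to $G$ defines a $G$-mutation, whose target is the prescribed $\Gamma$-torus, with $G_T$ acting by translations. Repeating this, we reach a projective action of $G$ on $\bP^n$ which lifts to a linear action on both $\Gamma$ and $G_T$. These subgroups have coprime indices, so the action of $G$ lifts.

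\medskip
\noindent
{\em Part} (3), {\em with $\rN^\Gamma\ne0$.} Let $\bar T$ be the quotient of $T$ with lattice $\rN/\rN^\Gamma$. The action of $\Gamma$ on $\bar T$ is faithful. By Hilbert's Theorem 90, all extensions of $\bar T$ by the trivial lattice $\rN^\Gamma$ are related by $\Gamma$-mutations. The listed lattices $\rN/\rN^\Gamma$ are exactly those arising from $\bZ^4/\bZ$ for intransitive $\Gamma\subset\fS_4$. This proves sufficiency.

For necessity, we may assume that $\rN^\Gamma=\bZ v$. Mutations preserve $\rN_\bQ$ and the set of toric valuations. Among the latter, only $\pm v$ are $G$-fixed, and both have residue field $k(\bar T)$. So the $G$-birational type of $\bar T$ is invariant. By Theorem~\ref{thm:main} in dimension 2, it suffices to see that $\Gamma$-mutations do not change $\bar T$. This is clear when its lattice is irreducible over $\bQ$. Otherwise, $\Gamma=\{\pm1\}$ or $C_2^2$, and $\rN_0$ is a sign lattice. In the first case, $\rN_0^H\ne0$ forces $H=1$. In the second, $\rN_0^J=0$. In both, $\cN=0$.

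\medskip
\noindent
{\em Part} (3), {\em with $\rN^\Gamma=0$.} The last lattice in the list is obtained from $\bP^3$ by the $\Gamma$-mutation
$$
(z_1:z_2:z_3:z_4)\mapsto\Big(\frac{z_1+z_2}{z_3+z_4},\frac{z_1}{z_2},\frac{z_3}{z_4}\Big),
$$
which gives sufficiency.

Assume that $T$ is {\bf (L)}. Then $\rN_\bQ\simeq\bQ^4/\bQ$, with $\Gamma\subseteq\fS_4$ transitive. If $\Gamma\supseteq\mathfrak A_4$, apply Part (1). If $\Gamma=C_4$, there are only two lattices in this representation, and both are listed. Otherwise, $\Gamma$ is the transitive subgroup $\Gamma_0\simeq C_2^2$, or $\fD_4\supset\Gamma_0$.

Let $\bZ^3\subseteq\rN$ be the sum of the eigenlattices for the nontrivial characters $\chi_1,\chi_2,\chi_3$ of $\Gamma_0$. Then $2\rN\subseteq\bZ^3$, and $\rN/\bZ^3$ is a subspace of $\mathbb F_2^3$ containing no coordinate vector. Up to permutation, it is one of
$$
\langle(1,1,1)\rangle,\quad\langle(0,1,1)\rangle,\quad\langle(0,1,1),(1,1,0)\rangle,\quad 0.
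$$
The first two give the listed lattices. The third gives the lattice of the norm one torus of a biquadratic extension, and then the action is not even {\bf (SL)} \cite{Kun,TZ}.

It remains to exclude the $\Gamma_0$-torus with lattice $\chi_1\oplus\chi_2\oplus\chi_3$. It is not linear, and we show that mutations do not change it. If $\rN_0$ has rank 2, then $\rN_0^J=0$, and so $\cN=0$. If, say, $\rN_0=\chi_1$, then only $H=\ker(\chi_1)$ contributes to \eqref{eqn:transfer}, and
$$
\rN_0\otimes\bar\Lambda=(\chi_1\otimes k^\times)\oplus\chi_3\oplus\chi_2.
$$
For each summand, $\rH^1(H,-)\simeq\bZ/2$ is generated by the restriction of a class of order 2 on $\Gamma_0$. Since restriction followed by transfer is multiplication by 2, we again have $\cN=0$. \qed

\end{document}
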